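# A short proof of the Fillastre–Izmestiev theorem on convex polyhedral cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fillastre and Izmestiev proved that every hyperbolic metric on the torus with cone angles less than $2\pi$ is induced on the boundary of a unique convex polyhedral cusp. We give an elementary proof based on one operation, taking the minimum of two concave functions. Uniqueness holds because the minimum of two solutions is again a solution. Existence holds because a function that can no longer be lowered by this operation is a solution.

## 1. Introduction

Let $T$ be the 2-torus. A *convex polyhedral cone* in $\mathbb H^3$ is an intersection of finitely many half-spaces whose boundary planes share a point. A *convex polyhedral cusp* is a complete hyperbolic manifold of finite volume, homeomorphic to $T\times[0,\infty)$, that is locally isometric to such a cone near each boundary point.

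**Theorem** ([FI, Theorem A]). *Let $g$ be a hyperbolic metric on $T$ with finitely many cone points, all of angle less than $2\pi$. Then $(T,g)$ is isometric to the boundary of a convex polyhedral cusp. The cusp is unique: every isometry between the boundaries of two convex polyhedral cusps extends to an isometry of the cusps.*

### Previous proofs

Fillastre and Izmestiev [FI] maximize the discrete Hilbert–Einstein functional on a space of "cusps with particles". They parametrize this space by vertex heights. They show that it is nonempty, compact and convex, using Delaunay tessellations, a finiteness theorem for triangulations and a flip algorithm. They then differentiate the functional by a generalized Schläfli formula, determine the kernel of its Hessian, and treat boundary maxima by a lemma of Volkov.

Fillastre [F] allows ideal and hyperideal vertices as well. He uses Alexandrov's deformation method, which needs infinitesimal rigidity, properness, and the topology of the spaces of metrics and of polyhedra. In [FIV], existence for all metrics of curvature $\ge-1$ is deduced from the polyhedral case.

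Recent results on noncompact convex surfaces apply to the universal cover of $T$. Luo, Luo and Rao [LLR] prove rigidity of closed convex sets in $\mathbb H^3$ whose ideal boundary has zero length, which contains the uniqueness statement. Zhao [Z] realizes planar surfaces of curvature $\ge-1$ with countably many ends. These results are much more general, but they rest on deep tools such as Pogorelov's rigidity theorem and transboundary extremal length.

### What is new

The theorem is known, and the contribution is its proof. We work with all concave functions on $T$ instead of with heights on triangulations. In this class the constant function is a starting point, compactness is the Arzelà–Ascoli theorem, and every modification takes place in a small disc. The class is closed under minima, which gives a new and very short uniqueness argument (§5).

The proof uses no volume, Schläfli formula, Hessian, Delaunay tessellation, flips, infinitesimal rigidity or invariance of domain. It uses no earlier realization or rigidity theorem. Besides elementary convexity, Arzelà–Ascoli and Gauss–Bonnet, we quote two standard facts. They serve only to place an abstract cusp in $\mathbb H^3$.

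* **(S1)** The developing map of a complete, simply connected, locally convex hyperbolic 3-manifold with boundary is an isometry onto a closed convex subset of $\mathbb H^3$ [CEG, I.1.3.7 and I.1.4.2].
* **(S2)** A discrete subgroup of $\mathrm{Isom}^+\mathbb H^3$ isomorphic to $\mathbb Z^2$ is conjugate to a lattice of horizontal translations of the upper half-space [B, §5.1].

Several ideas are borrowed, although we prove everything we use. Choosing extremal heights under a one-sided curvature constraint is Volkov's idea [V], in the spirit of Perron's method. The claim in Step 2 of §6 is his lemma (see also [I]). The prisms, the slope bound and identity (5) appear in [FI], and Lemma 2(a) is an integrated form of the sign of their Hessian entries. The use of extreme points of contact sets is standard for convex envelopes.

### Conventions

Let $V$ be the set of cone points. It is nonempty by Gauss–Bonnet. Let $\alpha_x$ be the total angle at $x\in T$. Geodesics have unit speed and avoid $V$, except possibly at their ends. A *saddle connection* is a geodesic with both ends in $V$.

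Only countably many geodesics from a given point end in $V$, because the corresponding pairs (direction, length) are isolated. In particular, the union of all saddle connections has zero area.

## 2. Concave functions and their angles

View $\mathbb H^2$ as the hyperboloid in Minkowski space. A function $u$ on a convex subset of $\mathbb H^2$ is *linear* (*concave*) if its homogeneous extension of degree one is linear (concave). Equivalently, in polar coordinates $(r,\theta)$ about any point, $u/\cosh r$ is an affine (concave) function of the Klein coordinate
$$y=\tanh r\,(\cos\theta,\sin\theta).$$
Geodesics are straight in this coordinate, so ordinary plane convexity applies. Along a geodesic, being linear means $u''=u$.

Call $u\colon T\to(0,\infty)$ **admissible** if it is continuous on $T$ and locally concave on $T\setminus V$. The constant $1$ is admissible, since $1/\cosh r=\sqrt{1-|y|^2}$. Admissibility is preserved by positive multiples, by the minimum of two functions, and by positive uniform limits.

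Fix an admissible $u$ and a point $x\in T$. Write $u(r,\theta)$ for the value of $u$ at time $r$ on the geodesic leaving $x$ in direction $\theta$, and put
$$f(\theta)=-\partial_r\log u(0+,\theta).$$
We regard $f$ as an $\alpha_x$-periodic function on $\mathbb R$. Since $u(r,\theta)/\cosh r$ is a concave function of $\tanh r$, it lies below its tangent line:
$$u(r,\theta)\le u(x)\bigl(\cosh r-f(\theta)\sinh r\bigr).\tag{1}$$

**Lemma 1.** *There is $c<1$, depending only on $g$, such that $\log u$ is $c$-Lipschitz for every admissible $u$.*

*Proof.* By concavity, $u$ is locally Lipschitz off $V$. Let $x\notin V$ be a point of differentiability, and let $a=|\nabla\log u(x)|$. The geodesic from $x$ is infinite for a dense set of directions, so (1) gives
$$0<\min u\le u(x)(\cosh r-a\sinh r)\qquad\text{for all }r\ge0 .$$
Hence $a<1$. Thus $\log u$ is 1-Lipschitz, and $\min u/\max u\ge e^{-\operatorname{diam}T}$. Taking $\tanh r=a$ now gives $\sqrt{1-a^2}\ge e^{-\operatorname{diam}T}$. ∎

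Up to the factor $-u(x)$, the function $|y|f(\theta)$ is the directional derivative of $u/\cosh r$ at $y=0$. It is therefore convex on every sector of angle less than $\pi$, and it is $c$-Lipschitz by Lemma 1. In terms of $f$, this gives
$$f''+f\ge0\ \text{ as a distribution},\qquad \operatorname{ess\,sup}\,(f^2+f'^2)<1 .$$
Call any $\alpha$-periodic Lipschitz function with these two properties a **profile**. Its **angle** is
$$\omega(f)=\int_0^\alpha L(f,f')\,d\theta,\qquad L(a,b)=\frac{\sqrt{1-a^2-b^2}}{1-a^2}.\tag{2}$$
We write $\omega_x(u)$ for the angle of the profile of $u$ at $x$.

To interpret (2), let $\sigma$ be a unit-speed curve on the unit sphere with height $f(\theta)$ and increasing longitude $\lambda(\theta)$. Unit speed means
$$\frac{f'^2}{1-f^2}+(1-f^2)\lambda'^2=1,$$
that is, $\lambda'=L(f,f')$. So $\omega(f)$ is the longitude gained in one period. Where $f$ is a *sinusoid* $A\cos\theta+B\sin\theta$, the curve $\sigma$ follows a great circle missing the poles. In particular:

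> (∗) If $f$ is a sinusoid on an interval of length $\pi$, then on that interval $\sigma$ joins antipodal points and gains longitude exactly $\pi$.

**Lemma 2.**

* (a) *If $f_0\le f_1$ are profiles with the same period $\alpha$, then $\omega(f_0)\le\omega(f_1)$.*
* (b) *If $w\le u$ are admissible and $w(x)=u(x)$, then $\omega_x(w)\ge\omega_x(u)$.*
* (c) *If $u_n,u$ are admissible and $u_n\to u$ uniformly, then $\omega_x(u)\ge\limsup\omega_x(u_n)$.*

*Proof.* (a) Convolution with a narrow smooth probability density preserves the hypotheses. By dominated convergence it changes the angles arbitrarily little. So assume that $f_0,f_1$ are smooth. With $W=\sqrt{1-a^2-b^2}$ we have
$$L_b=\frac{-b}{(1-a^2)W},\qquad L_{bb}=-\frac1{W^3},\qquad L-bL_b=\frac1W,\qquad L_a-bL_{ab}=\frac a{W^3}.$$
Each $f_t=(1-t)f_0+tf_1$, $0\le t\le1$, is a profile. Integration by parts gives
$$\frac d{dt}\,\omega(f_t)=\int_0^\alpha\frac{f_t''+f_t}{(1-f_t^2-f_t'^2)^{3/2}}\,(f_1-f_0)\,d\theta\ \ge\ 0 .$$

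(b) The profile of $w$ at $x$ is at least that of $u$. Apply (a).

(c) Let $f_n,f$ be the profiles at $x$. By (1),
$$f_n(\theta)\le\frac{\cosh r-u_n(r,\theta)/u_n(x)}{\sinh r}.$$
Letting $n\to\infty$ and then $r\to0$ gives $\limsup f_n\le f$ pointwise. Fix $0<\varepsilon<1-c$. The $f_n$ are uniformly Lipschitz, so $f_n\le f+\varepsilon$ for large $n$. Since $f+\varepsilon$ is a profile, $\omega(f_n)\le\omega(f+\varepsilon)$. Let $\varepsilon\to0$. ∎

## 3. From functions to cusps

Call a function on $T$ **PL** if it is linear on each triangle of some finite geodesic triangulation. The vertices must include $V$ and may include other points. The minimum of two PL functions is PL.

A positive PL function $u$ is admissible if and only if, at the interior points of every edge,
$$\partial_{n_1}u+\partial_{n_2}u\le0,\tag{3}$$
where $n_1,n_2$ are the unit normals pointing into the two adjacent triangles. Indeed, by continuity it suffices to test concavity on segments that miss the vertices.

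We use the model $\mathbb H^3=\{(\xi,z):\xi\in\mathbb R^2,\ z>0\}$ with metric $(|d\xi|^2+dz^2)/z^2$. On a hyperbolic plane represented by a hemisphere of radius $R$ with top point $p$,
$$1/z=\cosh d(\cdot,p)/R,\tag{4}$$
which is a linear function. Our function $u$ will be $1/z$ on the boundary of the cusp. Accordingly, for an admissible PL function $u$, define
$$g_u=u^{-2}g-\bigl(d(1/u)\bigr)^2,\qquad M_u=\{(x,z)\in T\times\mathbb R: z\ge1/u(x)\},$$
and give $M_u$ the metric $(g_u+dz^2)/z^2$. The induced metric on $\partial M_u=T$ is $g$. For $t>0$, the map $(x,z)\mapsto(x,z/t)$ is an isometry $M_u\to M_{tu}$ that induces the identity on $T$.

Call $u$ a **solution** if it is admissible and PL, and $\omega_x(u)=2\pi$ for all $x\in T$.

**Lemma 3.**

* (a) *If $u$ is admissible and PL, then $g_u$ is a Euclidean cone metric with angle $\omega_x(u)$ at each $x$. Hence, by Gauss–Bonnet,*
$$\sum_{x\in T}\bigl(\omega_x(u)-2\pi\bigr)=0.\tag{5}$$
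* (b) *If $u$ is a solution, then $M_u$ is a convex polyhedral cusp.*
* (c) *Every convex polyhedral cusp with boundary $(T,g)$ is isometric to $M_u$ for some solution $u$, by an isometry inducing the identity on $T$.*

*Proof.* (a) On a triangle $\Delta\subset\mathbb H^2$ write $u(X)=-\langle X,A\rangle$. By Lemma 1, $\langle A,A\rangle=|\nabla u|^2-u^2<0$. Thus $u=\cosh d(\cdot,p)/R$ for some $p\in\mathbb H^2$ and $R>0$. By (4), we can place $\Delta$ isometrically on a hemisphere so that $z=1/u$.

The vertical projection of $\Delta$ is then a Euclidean triangle, with metric $|d\xi|^2=z^2g-dz^2=g_u$. The part of $M_u$ over $\Delta$ is the vertical prism above $\Delta$ in $\mathbb H^3$.

The unit vectors tangent to $\Delta$ at $x$ trace a unit-speed spherical arc of height $\partial_r\log z=f(\theta)$. The projected angle at $x$ is the longitude gained along this arc. Summing over the triangles at $x$ gives (2).

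*Dihedral angles.* Let $\beta_1,\beta_2\in(0,\pi)$ be the dihedral angles of two adjacent prisms at their common bottom edge, and let $e$ be a unit tangent to that edge. Then $\beta_k$ is the angle between $n_k$ and the component of the upward unit vector $\nabla\log z$ orthogonal to $e$. So
$$\cos\beta_k=\frac{-\partial_{n_k}\log u}{\sqrt{1-(\partial_e\log u)^2}} .$$
Hence (3) is equivalent to $\cos\beta_1+\cos\beta_2\ge0$, that is, to $\beta_1+\beta_2\le\pi$.

(b) By (a), $(T,g_u)$ is a flat torus $\mathbb R^2/\Lambda$. So $M_u=P/\Lambda$, where $P=\{z\ge1/u\}\subset\mathbb H^3$. This quotient is complete, has finite volume, and is homeomorphic to $T\times[0,\infty)$.

The map $(\xi,z)\mapsto(\xi,|\xi|^2+z^2)$ sends hyperbolic planes into Euclidean planes. It sends $P$ to the epigraph of a piecewise affine function on $\mathbb R^2$. Since $\beta_1+\beta_2\le\pi$, this function is convex across every edge, and hence convex. So $P$ coincides with a convex polyhedral cone near each boundary point.

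(c) By (S1) and (S2), the cusp is $P/\Lambda$, where $P\subset\mathbb H^3$ is closed and convex and $\Lambda$ is a lattice of horizontal translations. Since $\partial P/\Lambda$ is compact, $\partial P$ lies in a slab $0<z_0\le z\le z_1$. Each of the regions $\{z<z_0\}$ and $\{z>z_1\}$ is therefore contained in $P$ or disjoint from it. The lower one is disjoint from $P$ because the volume is finite. The upper one is then contained in $P$ because the cusp is noncompact.

By convexity, every vertical line now meets $\partial P$ exactly once. So the faces lie on hemispheres, and $u=1/z$ is a PL function on $T$ by (4). The dihedral angles are at most $\pi$, so (3) holds and $u$ is admissible. Vertical projection identifies $(T,g_u)$ with $\mathbb R^2/\Lambda$. Thus $u$ is a solution, and the cusp is $M_u$. ∎

It remains to prove that **a solution exists and is unique up to a constant factor.**

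## 4. Ruled functions

Let $u$ be admissible. A *ruling* is an open geodesic segment along which $u$ is linear. Call $u$ **ruled** if every point of $T\setminus V$ lies on a ruling.

Let $D\subset T\setminus V$ be an embedded closed hyperbolic disc with centre $x$. By concavity there is a linear function $\ell\ge u$ on $D$ with $\ell(x)=u(x)$. The *contact set* $C=\{\ell=u\}\subset D$ is compact and convex. A nonnegative affine function that vanishes at an interior point of a segment or disc vanishes on all of it. So for $p\in C\setminus\partial D$:

> (∗∗) An open segment in $D$ through $p$ is a ruling if and only if it lies in $C$. Thus $p$ lies on a ruling if and only if it is not an extreme point of $C$. Also, $u$ is linear near $p$ if and only if $p$ is an interior point of $C$.

**Lemma 4.** *A ruled admissible function $u$ is locally linear outside $V$ and finitely many saddle connections. It is PL, and $\omega_x(u)=2\pi$ for all $x\notin V$.*

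*Proof.* Let $Z$ be the set of points of $T\setminus V$ near which $u$ is not linear. Take $x\in Z$, and take $D$ and $C$ as above. By (∗∗), $x\in\partial C$, and all extreme points of $C$ lie on $\partial D$.

A supporting line of $C$ at $x$ meets $C$ in a segment whose ends are extreme points. This segment is therefore a diameter of $D$, and it lies in $\partial C$. By (∗∗), the open diameter is a ruling contained in $Z$, and no ruling through $x$ has another direction.

The radius of $D$ can be chosen uniformly on compact subsets of $T\setminus V$. Hence $Z$ is a disjoint union of simple geodesics along which $u$ is linear, and each continues in both directions until it reaches $V$. Along such a geodesic $u''=u\ge\min u>0$, while $u$ is bounded. So it cannot continue forever in either direction, and it is a saddle connection.

Take any $E$ of these saddle connections. Together with $V$ they form a graph in $T$. A complementary region that is a disc is a hyperbolic polygon without interior cone points, so it has at least three sides by Gauss–Bonnet. Thus there are at most $2E/3$ such regions. All other regions have Euler characteristic at most $0$. Therefore
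$$0=\chi(T)\le|V|-E+\tfrac23E,$$
and $E\le3|V|$. So $Z$ consists of finitely many saddle connections.

The function $u$ is linear on the triangles of any geodesic triangulation whose 1-skeleton contains $Z$. At a point $x\notin V$, its profile is a sinusoid on each of two consecutive intervals of length $\pi$. By (∗), $\omega_x(u)=2\pi$. ∎

## 5. Uniqueness

*Every solution $u$ is ruled.* Near a boundary point $x\notin V$, the cusp $M_u$ is a convex cone with apex $x$ whose face angles sum to $2\pi$. The face angles of a convex cone containing no line through its apex sum to less than $2\pi$. So this cone contains a line through $x$, necessarily in its boundary. By (4), $u=1/z$ is linear along that line.

*The minimum $w$ of two solutions is a solution.* It is admissible and PL. At each point $x$ it agrees with one of the two solutions, so $\omega_x(w)\ge2\pi$ by Lemma 2(b). By (5), equality holds everywhere.

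Now let $u_0,u_1$ be solutions, and let $x\notin V$ lie on no saddle connection. Choose $t>0$ with $u_0(x)=tu_1(x)$, and put $w=\min(u_0,tu_1)$. The three functions $u_0$, $tu_1$, $w$ are solutions, so they are linear near $x$ by Lemma 4. Since $w$ touches the other two from below at $x$,
$$d\log u_0=d\log w=d\log u_1\quad\text{at }x.$$
This holds for almost every $x$. So the Lipschitz function $\log(u_0/u_1)$ is constant. By Lemma 3(c), this proves the uniqueness part of the Theorem. ∎

## 6. Existence

Let $\mathcal F$ be the set of admissible functions $u$ such that
$$\max_Vu=1,\qquad\text{and}\qquad\omega_x(u)\ge2\pi\ \text{ for every }x\in V\text{ with }u(x)<1 .$$
It contains the constant $1$. By Lemma 1, Arzelà–Ascoli and Lemma 2(c), it is compact in the uniform topology. **Choose $u\in\mathcal F$ minimizing $\int_Tu$.** We show that $u$ is a solution.

We use one operation. Let $D$ be a small closed disc about a point $x$, with no cone point other than possibly $x$. Let $\psi$ be positive and continuous on $D$ and locally concave off $V$, with
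$$\psi>u\ \text{ on }\partial D,\qquad\psi(x)<u(x).$$
*Cutting by $\psi$* means replacing $u$ by $\min(u,\psi)$ on $D$. The result is admissible, has smaller integral, and equals $\psi$ near $x$. By minimality, it cannot belong to $\mathcal F$.

**Step 1: $u$ is ruled.** Suppose that $x\notin V$ lies on no ruling. Take $D,\ell,C$ as in §4. By (∗∗), $x$ is an extreme point of $C$, so it is not in the convex hull of the compact set $C\cap\partial D$. Hence there is a linear function $m$ with $m(x)<0$ and $m>0$ on $C\cap\partial D$.

On the compact set $\partial D\cap\{m\le0\}$, the function $\ell-u$ has a positive lower bound. So for small $\varepsilon>0$ we can cut by $\psi=\ell+\varepsilon m$. Nothing changes near $V$, so the result lies in $\mathcal F$. This is a contradiction.

By Lemma 4, $u$ is PL and has angle $2\pi$ at every point outside $V$. Suppose that $u$ is not a solution. By (5), there are $x,x'\in V$ with
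$$\omega_x(u)>2\pi>\omega_{x'}(u).$$
By the definition of $\mathcal F$, $u(x')=1$. We will cut at $x$.

Let $f$ be the profile of $u$ at $x$, and let $\alpha=\alpha_x<2\pi$. Since $u$ is PL, $f$ is piecewise sinusoidal, and
$$u=u(x)\bigl(\cosh r-f(\theta)\sinh r\bigr)$$
on a small closed disc $D$ about $x$. Call $\theta\in\mathbb R$ a *corner* if $f'$ jumps there. All jumps are positive, since $f''+f\ge0$. Corners exist: otherwise $f$ would be a sinusoid of period $\alpha<2\pi$, hence zero, and we would have $\omega(f)=\alpha<2\pi$.

**Step 2: consecutive corners are less than $\pi$ apart.** Suppose not. Then $\pi\le\alpha$, and we may assume that $f$ is a sinusoid on $[0,\pi]$. Let $\sigma$ be the spherical curve of $f$, starting at longitude $0$. By (∗), $\sigma(\pi)=-\sigma(0)$ has longitude $\pi$. Since $\omega(f)>2\pi$, the longitude reaches $2\pi$ at some $\tau\in(\pi,\alpha)$.

The point $\sigma(\tau)$ lies on the meridian of $\sigma(0)$, and $\sigma(\alpha)$ lies on the parallel of $\sigma(0)$. Hence
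$$d(\sigma(\tau),\sigma(0))\le d(\sigma(\tau),\sigma(\alpha))\le\alpha-\tau .$$
The triangle inequality gives the contradiction
$$\pi=d(\sigma(\pi),\sigma(0))\le(\tau-\pi)+(\alpha-\tau)=\alpha-\pi<\pi .$$

**Step 3: the cut.** On each interval $[\mu-h,\mu+h]$ between consecutive corners, put
$$q(\theta)=\frac{\cos(\theta-\mu)}{\cos h}.$$
By Step 2, $h<\pi/2$, so $q\ge1$. The function $q$ equals $1$ at the corners, and it is continuous and $\alpha$-periodic.

For small $\varepsilon>0$, let $\tilde f=f-\varepsilon q$. It is a sinusoid between consecutive corners of $f$, and its derivative still jumps upwards at each corner. So $\tilde f$ is a profile, and by continuity $\omega(\tilde f)>2\pi$. On $D$ put
$$\psi=(1-\delta)\,u(x)\bigl(\cosh r-\tilde f(\theta)\sinh r\bigr),\qquad0<\delta<1 .$$
This function is positive because $|\tilde f|<1$. It is locally concave off $x$, because $\psi/\cosh r$ is a positive multiple of $1-|y|\tilde f(\theta)$ and $\tilde f''+\tilde f\ge0$. We have $\psi(x)<u(x)$. Since $\tilde f<f$, we also have $\psi>u$ on $\partial D$ when $\delta$ is small.

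Cut by $\psi$. The new function has angle $\omega(\tilde f)>2\pi$ at $x$. It is unchanged near the other cone points, and in particular it still equals $1$ at $x'$. So it lies in $\mathcal F$, which is a contradiction.

Hence $u$ is a solution. By Lemma 3(b), $M_u$ is a convex polyhedral cusp with boundary $(T,g)$. This completes the proof of the Theorem. ∎

## References

[B] A. F. Beardon, *The Geometry of Discrete Groups*, Graduate Texts in Mathematics 91, Springer, 1983.

[CEG] R. D. Canary, D. B. A. Epstein, P. Green, Notes on notes of Thurston, in *Analytical and Geometric Aspects of Hyperbolic Space*, LMS Lecture Note Series 111, Cambridge University Press, 1987.

[F] F. Fillastre, Polyhedral hyperbolic metrics on surfaces, *Geom. Dedicata* 134 (2008), 177–196; erratum at arXiv:0801.0538.

[FI] F. Fillastre, I. Izmestiev, Hyperbolic cusps with convex polyhedral boundary, *Geom. Topol.* 13 (2009), 457–492; arXiv:0708.2666.

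[FIV] F. Fillastre, I. Izmestiev, G. Veronelli, Hyperbolization of cusps with convex boundary, *Manuscripta Math.* 150 (2016), 475–492; arXiv:1505.04412.

[I] I. Izmestiev, A variational proof of Alexandrov's convex cap theorem, *Discrete Comput. Geom.* 40 (2008), 561–585; arXiv:math/0703169.

[LLR] F. Luo, Y. Luo, Z. Rao, A rigidity theorem for convex sets in hyperbolic 3-space, arXiv:2602.23558 (2026).

[V] Yu. A. Volkov, Existence of convex polyhedra with prescribed development (thesis, 1955; in Russian), *Zap. Nauchn. Sem. POMI* 476 (2018), 50–78.

[Z] X. Zhao, The Weyl problem for planar CBB(−1) surfaces in hyperbolic 3-space, arXiv:2610.35744 (2026).
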